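\documentclass[11pt]{amsart}
\usepackage{parskip,geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand\R{\mathbb{R}}
\renewcommand\H{\mathcal{H}}
\newcommand\M{\mathcal{M}}
\newcommand\J{\mathcal{J}}
\newcommand\St{\mathcal{S}}
\newcommand\BC{\mathbf{C}}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}
\DeclareMathOperator\sing{sing}
\DeclareMathOperator\spt{spt}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\tr{tr}

\newtheorem{thmx}{Theorem}
\renewcommand\thethmx{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Immersed stable minimal hypersurfaces]{A short proof of optimal regularity for immersed stable minimal hypersurfaces with small singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}

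\begin{abstract}
Minter and Xiao proved that a two-sided stable minimal hypersurface, properly immersed in a ball of $\R^{n+1}$ away from a closed $\H^{n-2}$-null set, is smoothly immersed away from a set of dimension at most $n-7$, and that these hypersurfaces are compact under area bounds. We give a short proof which relies only on classical results. The curvature estimates come from a single De Giorgi iteration. The excess decay analysis is replaced by an elementary argument that pushes paths away from the singular set.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and Main Theorems}

How large can the singular set of a stable minimal hypersurface $M^n\subset\R^{n+1}$ be, if it is known beforehand to be moderately small? We recall the answers, first for embeddings and then for immersions.

For \emph{embedded} hypersurfaces, Schoen--Simon \cite{SS81} showed that an $\H^{n-2}$-null singular set has dimension at most $n-7$, and they proved the accompanying compactness theorem. Wickramasekera \cite{Wic14} reached the same conclusions for $\H^{n-1}$-null singular sets, and more generally whenever classical singularities are absent.

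For \emph{immersed} hypersurfaces the theory begins with the curvature estimates of Schoen--Simon--Yau \cite{SSY75} and the multiplicity two results of \cite{Wic08}. Bellettini \cite{Bel25} introduced an intrinsic De Giorgi iteration and used it to prove a sheeting theorem near a hyperplane of any multiplicity. Hong--Li--Wang \cite{HLW24} developed this method into a regularity and compactness theorem for singular sets of dimension less than $n-4+\frac4n$. Minter--Xiao \cite{MX26} then treated $\H^{n-2}$-null singular sets, a hypothesis which is sharp because of branch points \cite{SW07}. More recently, Wang--Zhang \cite{WZ26} extended Bellettini's sheeting theorem to classical cones and to unions of hyperplanes whose spine has dimension at least $n-2$. Their result leaves a singular set of dimension up to $n-3$, which is within reach of \cite{HLW24} only for $n\le3$.

The purpose of this article is to give a short proof of the theorem of Minter--Xiao in all dimensions. Areas are counted with multiplicity throughout.

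\begin{thmx}[{\cite[Theorem A]{MX26}}]\label{thm:main}
Let $n\ge2$. For each $j$, let $M_j$ be a two-sided stable minimal hypersurface, smoothly and properly immersed in $B_1\setminus S_j$, where $B_1\subset\R^{n+1}$ is the open unit ball and $S_j\subset B_1$ is relatively closed. Assume that
\[
0\in\overline{M_j},\qquad \sup_j\H^n(M_j)<\infty,\qquad \H^{n-2}(S_j)=0.
\]
After passing to a subsequence, one can find a stationary integral varifold $V$ in $B_1$ and a relatively closed set $S\subset\spt\|V\|$ with $\dim_\H S\le n-7$ such that:
\begin{enumerate}
\item[(i)] in $B_1\setminus S$, $V$ is the varifold of a proper, two-sided, stable minimal immersion $M$;
\item[(ii)] $M_j\to V$ as varifolds in $B_1$;
\item[(iii)] $M_j\to M$ locally smoothly in $B_1\setminus S$.
\end{enumerate}
Moreover, any single hypersurface of this kind, with no assumption on its area, extends to a proper, two-sided, stable minimal immersion into $B_1\setminus S'$, for a relatively closed set $S'$ with $\dim_\H S'\le n-7$.
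\end{thmx}

\begin{remark}
The sets $S$ and $S'$ are empty when $n\le6$ and discrete when $n=7$. In (iii), as in \cite{MX26}, each $M_j$ is identified with its extension across removable singularities.
\end{remark}

The main difficulty is to prove regularity near a union of hyperplanes. The proof in \cite{MX26} takes \cite{Bel25} and \cite{HLW24} as input. It then establishes $L^2$ estimates, regularity of fine blow-ups and excess decay, by several inductions over a partially ordered family of cones. That machinery follows the hyperplanes as they rotate and split from one scale to the next.

Our observation is that there is no need to follow them. It is enough to know that distinct sheets lie in distinct \emph{connected components} of the immersion, since each component is then close to a single hyperplane. Near a suitably chosen singular point, we show that the singular set is, at every scale, close to a subspace of codimension at least two in each sheet. A path can be moved off such a subspace and pushed away from it. Doing this at successive scales, we turn any path into one that stays in the region where the sheets are visibly separate.

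This argument, given in Part \ref{part:reg}, is the new ingredient. It starts from a least density and uses the theory for small singular sets in the density gaps; that strategy is taken from \cite{MX26}, which builds on \cite{Wic14}. The two curvature estimates that we need are known: Theorem \ref{thm:classical} follows from \cite{Bel25,WZ26}, and Theorem \ref{thm:small} from \cite{HLW24}. We derive both from one lemma, so none of these papers is used as a black box. We do not recover the finer results of \cite{MX26} on varifolds with non-immersed classical singularities, which Theorem \ref{thm:main} does not require.

\section{Preliminaries and Reductions}\label{sec:prelim}

The proof has four ingredients:
\begin{enumerate}
\item[(i)] a curvature bound near hyperplanes and classical cones (Theorem \ref{thm:classical});
\item[(ii)] a curvature bound when the $L^2$ norm of the curvature is small and the singular set is $\H^{n-4}$-null (Theorem \ref{thm:small});
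\item[(iii)] Simons' classification of stable cones (Theorem \ref{thm:simons});
\item[(iv)] the fact that the singular set is always $\H^{n-4}$-null (Theorem \ref{thm:reg}).
\end{enumerate}
In this section we state them and deduce Theorem \ref{thm:main}.

\subsection{Notation and set-up}

For an open set $U\subset\R^{n+1}$, let $\M(U)$ be the class of proper, two-sided, stable minimal immersions $\iota:M^n\to U\setminus S$, where $S\subset U$ is relatively closed and $\H^{n-2}(S)=0$. The manifold $M$ has no boundary and may be disconnected. We write $\nu$ for its unit normal, $A=d\nu$ for its shape operator, and $M\cap E$ for $\iota^{-1}(E)$. Components and paths always refer to the abstract manifold. Stability means that
\begin{equation}\label{eq:stab}
\int_M|A|^2\phi^2\le\int_M|\nabla\phi|^2
\end{equation}
for Lipschitz functions $\phi$ with compact support in $M$. If $B\subset U$ is open, then each component of $M\cap B$ belongs to $\M(B)$. We also write $\eta_{x,r}(y)=(y-x)/r$.

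The following elementary facts are proved in Section \ref{sec:removable}.

\begin{lemma}\label{lem:basic}
Let $M\in\M(U)$.
\begin{enumerate}
\item[(i)] $M$ has finite area in compact subsets of $U$, and its varifold is stationary in $U$. Moreover, \eqref{eq:stab} holds for Lipschitz functions on $U$ with compact support.
\item[(ii)] If $x\in M$, $B_{3r}(x)\subset U$, and $|\nu-\nu(x)|\le\frac12$ on the intrinsic ball of radius $2r$ about $x$, then $|A|(x)\le C(n)/r$.
\item[(iii)] $M$ extends, with the same varifold, to an element of $\M(U)$ for which $|A|$ is unbounded near every point of $S$.
\end{enumerate}
\end{lemma}

Outside Section \ref{sec:removable} we always replace $M$ by this extension, and we write $\sing M$ for the resulting set $S$. We call $M$ \emph{thin} if $\H^{n-4}(\sing M)=0$. For $n\le4$ this means $\sing M=\emptyset$.

We use the standard theory of stationary integral varifolds \cite{All72,Sim83,Whi97}. These are compact under local mass bounds. By the monotonicity formula, supports converge under varifold convergence, and the density $\Theta$ is upper semicontinuous jointly in the point and the varifold. A \emph{cone} will mean a non-zero, dilation invariant, stationary integral $n$-varifold $\BC$ in $\R^{n+1}$. Its \emph{spine} is the subspace of translations that preserve it, and equals $\{\Theta_\BC\ge\Theta_\BC(0)\}$. Tangent cones to $\BC$ at points off the spine have strictly larger spines. If the spine has dimension at least $n-1$, then $\BC$ is a finite sum of half-hyperplanes with a common boundary.

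Let $\St_{n-7}(V)$ be the set of points of $\spt\|V\|$ at which every tangent cone has spine of dimension at most $n-7$. It is empty for $n\le6$, and otherwise has Hausdorff dimension at most $n-7$.

We call a cone \emph{flat} if it is a finite sum of hyperplanes, and \emph{simple} if it is flat or its spine has dimension at least $n-6$. Tangent cones to a simple cone are simple.

The notation $M_j\to V$ in $U$ means that $M_j\in\M(U_j)$, that each compact subset of $U$ is eventually contained in $U_j$, and that the varifolds converge in $U$. The \emph{blow-up set} of the sequence is
\[
\Sigma=\Big\{x\in U:\ \limsup_{j\to\infty}\sup_{M_j\cap B_r(x)}|A|=\infty\ \text{ for all }r>0\Big\}.
\]
It is a relatively closed subset of $\spt\|V\|$.

Let $\Sigma'\supset\Sigma$ be relatively closed. Off $\Sigma'$ we have local bounds on area and curvature, and hence on all derivatives of the curvature. By the compactness theorem for such immersions (see \cite{Bre15}), a subsequence \emph{converges smoothly} to a proper minimal immersion $\iota:N\to U\setminus\Sigma'$. This means that there are embeddings $F_j$ into $M_j$, defined on open sets exhausting $N$, with two properties:
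\begin{itemize}
\item $\iota_j\circ F_j\to\iota$ in $C^\infty_{\rm loc}$;
\item for compact $K\subset U\setminus\Sigma'$ and large $j$, the set $M_j\cap K$ lies in the image under $F_j$ of a fixed compact subset of $N$.
\end{itemize}
The limit $N$ represents $V$ in $U\setminus\Sigma'$, and it inherits two-sidedness and stability.

Suppose in addition that $V$ is a cone, $\H^{n-1}(\Sigma')=0$, and $N$ is totally geodesic. By properness, each component of $N$ is then a covering space of the connected set $P\setminus\Sigma'$, for some affine hyperplane $P$. Thus $V$ is flat, and each such $P$ contains its spine.

\subsection{The main estimates and the proof of Theorem \ref{thm:main}}

\begin{thmx}[Curvature Bound near Classical Cones]\label{thm:classical}
Let $M_j\to V$ in $U$. If $\spt\|V\|$ lies in finitely many hyperplanes which contain a common $(n-1)$-dimensional subspace, then the blow-up set is empty.
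\end{thmx}

\begin{thmx}[$\eps$-Regularity Theorem]\label{thm:small}
There is $\eps_0=\eps_0(n)>0$ such that if $M\in\M(B_1)$ is thin and $\int_M|A|^2\le\eps_0$, then $|A|\le4$ on $M\cap B_{1/2}$.
\end{thmx}

\begin{thmx}[Simons \cite{Sim68}]\label{thm:simons}
Let $2\le m\le6$, and let $\Gamma$ be a closed minimal hypersurface immersed in $\mathbb S^m$. If the cone over $\Gamma$ is two-sided and stable away from its vertex, then $\Gamma$ is totally geodesic.
\end{thmx}

\begin{thmx}[Regularity Theorem]\label{thm:reg}
Every $M\in\M(U)$ satisfies $\sing M\subset\St_{n-7}(M)$. In particular, $M$ is thin.
\end{thmx}

We first combine Theorems \ref{thm:classical}--\ref{thm:simons} by the usual dimension reduction (cf.~\cite{SS81,HLW24}). The next two results do not use Theorem \ref{thm:reg}.

\begin{lemma}\label{lem:cone}
Let $M_j\to\BC$ in $\R^{n+1}$, where $\BC$ is a simple cone whose spine $L$ has dimension at most $n-2$. If $\Sigma\subset L$, then $\BC$ is flat and $\int_{M_j\cap K}|A|^2\to0$ for every compact $K$.
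\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence, so let $M_j\to N$ smoothly off $L$. We claim that $N$ is totally geodesic. This is clear if $\BC$ is flat, so assume $\dim L\ge n-6$. The position vector and the vectors of $L$ are tangent to $N$, and by properness their flows lift to $N$. Hence $N$ is the product of $L$ with the cone over a closed minimal hypersurface immersed in the unit sphere of $L^\perp$. Testing \eqref{eq:stab} with product functions that vary slowly along $L$ shows that this cone is stable. Theorem \ref{thm:simons} now proves the claim, and so $\BC$ is flat.

Since $L$ has codimension at least two in each hyperplane of $\BC$, a logarithmic cutoff gives functions $\phi\in C^1_c(\R^{n+1})$, equal to $1$ near $L\cap K$, with $\int|D\phi|^2\,d\|\BC\|$ as small as we please. Off $L$ we have $|A|\to0$ locally uniformly. Lemma \ref{lem:basic}(i) therefore gives
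\[
\limsup_{j\to\infty}\int_{M_j\cap K}|A|^2\le\int|D\phi|^2\,d\|\BC\|.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:thin}
Let $M_j\to V$ in $U$, with each $M_j$ thin. Then no tangent cone to $V$ at a point of $\Sigma$ is simple. Consequently $\Sigma\subset\St_{n-7}(V)$. If $n=7$, then $\Sigma$ is discrete.
\end{prop}

\begin{proof}
We use the following diagonal argument. Suppose $x_i\in\Sigma$, $r_i\to0$, $(\eta_{x,r_i})_\#V\to\BC$ and $\eta_{x,r_i}(x_i)\to y$. Then, for suitable $j_i$, the thin hypersurfaces $\eta_{x,r_i}(M_{j_i})$ converge to $\BC$ and contain points tending to $y$ at which $|A|\to\infty$.

If the first assertion fails, choose among all counterexamples one in which the simple tangent cone $\BC$ has a spine $L$ of largest dimension. By the diagonal argument with $x_i=x$, we may assume that $M_j\to\BC$ and that $|A|\to\infty$ at points of $M_j$ tending to $0$. Theorem \ref{thm:classical} gives $\dim L\le n-2$. Tangent cones to $\BC$ off $L$ are simple and have larger spines, so $\Sigma\subset L$ by our choice. Lemma \ref{lem:cone} and Theorem \ref{thm:small} now bound $|A|$ in $B_{1/2}$ for large $j$, a contradiction.

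Finally, let $n=7$ and suppose that points $x_i\in\Sigma\setminus\{x\}$ converge to $x\in U$. Taking $r_i=|x_i-x|$, we obtain a thin sequence which converges to a cone and has a unit vector $y$ in its blow-up set. The tangent cones at $y$ are invariant along $y$, and so are simple. This contradicts the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:basic}(i) and the area bound, a subsequence converges to a stationary integral varifold $V$. Each $M_j$ is thin by Theorem \ref{thm:reg}, so Proposition \ref{prop:thin} gives the required bound for the blow-up set $S:=\Sigma$. A further subsequence converges smoothly off $S$, which proves (i)--(iii). For a single hypersurface $M$, apply Proposition \ref{prop:thin} to the constant sequence, whose blow-up set is $\sing M$.
\end{proof}

\subsection{Overview of the proof}

It remains to prove Lemma \ref{lem:basic} and Theorems \ref{thm:classical}, \ref{thm:small} and \ref{thm:reg}. Part \ref{part:est} contains the first three. The two curvature estimates come from one iteration lemma, applied to a function of $\nu$ and to a power of $|A|$ respectively. Part \ref{part:reg} proves Theorem \ref{thm:reg} by contradiction. Section \ref{sec:flat} shows that, near a counterexample of almost least density, the hypersurface is close to a flat cone at all scales. Section \ref{sec:paths} then separates the sheets.

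\part{The Main Curvature Estimates}\label{part:est}

\section{Removable Singularities}\label{sec:removable}

In this section we prove Lemma \ref{lem:basic}. For the ideas behind part (i), compare \cite{HL75,Whi16}. The use of simple connectivity in part (iii) to exclude branching follows \cite{Bel25}.

\begin{proof}[Proof of Lemma \ref{lem:basic}(i)]
We may assume $n\ge3$, since otherwise $S=\emptyset$. Cover a compact set $K\subset S$ by finitely many balls $B_{r_l}(z_l)$ with $z_l\in K$, and put
\[
h(x)=\sum_l r_l^{n-2}|x-z_l|^{2-n}.
\]
Then $h>1$ near $K$, and $h$ is superharmonic on $M$ by minimality. As $\sum r_l^{n-2}\to0$, we have $h\to0$ in $C^\infty_{\rm loc}(\R^{n+1}\setminus K)$.

Fix a ball $B\Subset U$, say $B=B_{2R}(0)$. Choose one such function $h_0$ for $K=S\cap\partial B$, with $h_0<\frac14$ on $B_R$. Choose a sequence $h_i\to0$ for $K=S\cap\overline B$. On $M\cap B$, the function
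\[
f_i=\Big(\frac12+\frac{|x|^2}{8R^2}-h_0-h_i\Big)_+
\]
is at most $1$, and it vanishes near $S\cap\overline B$ and on $\{h_0\ge1\}$. It satisfies $\Delta f_i\ge\frac{n}{4R^2}\mathbf 1_{\{f_i>0\}}$ weakly. The set $S\cap\overline B\cap\{h_0\le1\}$ is a compact subset of $B$, so we can take $0\le\zeta\in C_c^\infty(B)$ equal to $1$ near this set and on $B_R$. Then
\[
\frac{n}{4R^2}\,\H^n\big(M\cap B_R\cap\{h_i<\tfrac14\}\big)\le\int_Mf_i\,\Delta\zeta\le\int_{M\cap\{h_0\le1\}}|\Delta\zeta|.
\]
The last integrand is supported in a compact subset of $M$. Letting $i\to\infty$ shows that $M\cap B_R$ has finite area.

The functions $\psi_i=(1-h_i)_+$ are subharmonic on $M$ and vanish near $S\cap\overline B$. Hence $\int\phi^2|\nabla\psi_i|^2\le4\int|\nabla\phi|^2$ for $\phi\in C^1_c(B)$. Since $\nabla\psi_i\to0$ pointwise and the area is finite, $\int|\phi||\nabla\psi_i|\to0$. We may thus pass to the limit in $\int\operatorname{div}_M(\psi_iX)=0$ for $X\in C^1_c(B;\R^{n+1})$, which proves stationarity.

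The monotonicity formula now gives $\H^n(M\cap B_r(z))\le Cr^n$, locally uniformly in $z\in U$. Given a compact set $K\subset U$, cover $S\cap K$ as above and put $\chi=\min_l\min\{1,(|x-z_l|/r_l-1)_+\}$. Then $\int|\nabla\chi|^2\le C\sum r_l^{n-2}$. So there are Lipschitz functions $\chi_i$ with
\begin{equation}\label{eq:cut}
0\le\chi_i\le1,\qquad \chi_i=0\text{ near }S\cap K,\qquad \chi_i\to1\text{ on }M,\qquad \int_M|\nabla\chi_i|^2\to0.
\end{equation}
Applying \eqref{eq:stab} to $\chi_i\phi$ proves the last assertion.
\end{proof}

It follows that $\int_{M\cap B_r(z)}|A|^2\le Cr^{n-2}$ locally uniformly, so that $\int|A|^2|\nabla\chi|^2\le C\sum r_l^{n-4}$. If $\H^{n-4}(S)=0$, we can therefore also arrange that
\begin{equation}\label{eq:cut2}
\int_M|A|^2|\nabla\chi_i|^2\to0.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:basic}(ii)]
Take $x=0$ and $\nu(x)=e_{n+1}$, and let $D_t$ denote the disc of radius $t$ in $\R^n$. A neighbourhood of $x$ in $M$ is a graph over $D_{2\sigma}$ for some $\sigma\in(0,r)$. Let $T$ be the set of $\omega\in\mathbb S^{n-1}$ for which the segment $[\sigma,r]\omega$ meets the projection of $S\cap\overline B_{2r}$. Then $T$ is compact and $\H^{n-2}$-null. Hence $F=\{t\omega:\sigma\le t<r,\ \omega\in T\}$ is closed in $D_r$ and $\H^{n-1}$-null.

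Each segment from $0$ in $D_r\setminus F$ lifts to a path in $M$ starting at $x$. Indeed, as long as the lift exists it has slope at most $1$ and length less than $2r$. Its image cannot approach $S$, so properness allows it to continue. These lifts define a solution $f$ of the minimal surface equation on $D_r\setminus F$ with $|Df|\le1$. As $\H^{n-1}(F)=0$, $f$ extends to a Lipschitz weak solution on $D_r$. By interior regularity, $f$ is real analytic and $|D^2f|\le C(n)/r$ on $D_{r/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basic}(iii)]
Suppose that $|A|$ is bounded near $z\in S$. The preceding construction then applies with a fixed $r$ at every $x\in M\cap B_\rho(z)$, provided $\rho\ll r$. The function $\xi\mapsto|(\xi,f(\xi))-z|^2$ is convex on $D_{3\rho}$. So the graph of $f$ meets $B_\rho(z)$ in a properly embedded disc $\Gamma$, lying over a convex domain.

By analyticity, the component $M_x$ of $M\cap B_\rho(z)$ containing $x$ is mapped into $\Gamma$. By properness, $M_x\to\Gamma\setminus S$ is a covering map. The base is connected and simply connected: since $\H^{n-2}(S)=0$, in graph coordinates the cone over a polygonal loop from almost any vertex misses $S$. Thus $M_x\to\Gamma\setminus S$ is a diffeomorphism.

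Replace each component $M_x$ by its disc $\Gamma$. The area bound and monotonicity show that only finitely many of these discs meet a given compact subset of $B_\rho(z)$, so the new immersion is proper. The added points belong to the metric completions of the components of $M$, so the local extensions fit together. The normal extends by continuity, and stability extends by \eqref{eq:cut}.
\end{proof}

\section{The Iteration Lemma}

Let $\J=\Delta+|A|^2$ be the Jacobi operator. The following lemma isolates what is common to the iterations in \cite{Bel25,HLW24,WZ26}.

\begin{lemma}\label{lem:dg}
For each $\kappa>0$ there is $\eps=\eps(n,\kappa)>0$ with the following property. Let $M\in\M(B_1)$, and let $u$ be a continuous function on $M$ which is smooth on $\{u>1\}$ and satisfies there
\begin{equation}\label{eq:sub}
\J u\ge2|A|^2+\kappa\frac{|\nabla u|^2}{u}-\frac1\kappa.
\end{equation}
Assume either that $u$ is bounded, or that $M$ is thin and $u\le1+|A|$. If $\int_{\{u>1\}}u^2\le\eps$, then $u\le2$ on $M\cap B_{1/2}$.
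\end{lemma}

\begin{proof}
Let $1<k<l\le2$, and put $h=(k+l)/2$ and $v=(u-k)_+$. Let $\phi$ be Lipschitz with compact support in $M$. Testing \eqref{eq:stab} with $v\phi$ and integrating by parts gives
\[
\int v\phi^2\big(\J u-k|A|^2\big)\le\int v^2|\nabla\phi|^2.
\]
We insert \eqref{eq:sub} and note that $v/u\ge(l-k)/4$ on $\{u>h\}$. For $f=(u-h)_+\phi$ this yields
\[
\int|\nabla f|^2\le\frac{C}{l-k}\int_{\{u>k\}}u^2\big(|\nabla\phi|^2+\phi^2\big),\qquad C=C(n,\kappa).
\]
Apply the Michael--Simon inequality $\|g\|_{L^{n/(n-1)}}\le C(n)\|\nabla g\|_{L^1}$ \cite{MS73} to $g=f^2$. With H\"older's inequality it gives
\[
\int f^2\le C\,\H^n(\{f\ne0\})^{2/n}\int|\nabla f|^2.
\]

Set $I(k,R)=\int_{\{u>k\}\cap B_R}u^2$. For $\frac12\le\rho<R<1$, take $\phi=\zeta\chi_i$, where $\zeta$ is a standard cutoff between $B_\rho$ and $B_R$. By \eqref{eq:cut} or \eqref{eq:cut2}, the terms containing $\nabla\chi_i$ tend to zero. We have $\H^n(\{f\ne0\})\le I(k,R)$, and $u\le4(u-h)/(l-k)$ on $\{u>l\}$. Therefore
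\[
I(l,\rho)\le\frac{C}{(l-k)^3(R-\rho)^2}\,I(k,R)^{1+2/n}.
\]
The numbers $I_m=I(2-2^{-m-1},\frac12+2^{-m-2})$, $m\ge0$, thus satisfy $I_{m+1}\le C\,32^mI_m^{1+2/n}$. If $I_0\le\eps$ is small enough, then $I_m\to0$.
\end{proof}

\section{Proof of the Main Estimates}

\begin{proof}[Proof of Theorem \ref{thm:small}]
The Simons inequality, in the form given in \cite{SSY75}, states that
\[
|A|\Delta|A|\ge\tfrac2n\big|\nabla|A|\big|^2-|A|^4\qquad\text{where }A\ne0.
\]
As in \cite{HLW24} we use a power of $|A|$ below $1$. For $u=|A|^{1-1/n}$ the inequality becomes
\[
\J u\ge\frac1{n-1}\frac{|\nabla u|^2}{u}+\frac1n|A|^2u.
\]
The last term is at least $2|A|^2-C(n)$, so \eqref{eq:sub} holds with $\kappa=\kappa(n)$. Since $u\le|A|$ on $\{u>1\}$, Lemma \ref{lem:dg} gives $u\le2$, and hence $|A|\le4$, on $M\cap B_{1/2}$.
\end{proof}

For Theorem \ref{thm:classical} we need a function of the normal which satisfies \eqref{eq:sub}. Wang--Zhang \cite{WZ26} found such functions by modifying the tilt along the spine with a subsolution of $\Delta_{\mathbb S^2}+2$. We follow their idea. Since we need no linear estimate, an additive perturbation suffices, and it is easy to check.

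\begin{lemma}\label{lem:G}
Write $\R^{n+1}=\R^2\oplus L$. Let $Y=-Y$ be a non-empty finite set of unit vectors in $\R^2$, and let $\delta>0$. There is a smooth even function $G$ on $\mathbb S^n$ such that:
\begin{enumerate}
\item[(a)] $G<0$ on $Y$, and $G>2$ on $\{\dist(\cdot,Y)\ge\delta\}$;
\item[(b)] $\J(G\circ\nu)\ge3|A|^2$ on every two-sided minimal hypersurface.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1:} \emph{A subsolution on $2$-spheres.} For $a>1$ and $|s|\le1$, let
\[
f_a(s)=s\log\frac{a+s}{a-s},\qquad m(s)=2a\,\frac{1-s^2}{a^2-s^2}.
\]
Then $f_a$ is even and non-negative. Also $m\le2$, and $m$ decreases in $|s|$. Viewing $s$ as a coordinate function on $\mathbb S^2$, we compute
\[
(\Delta_{\mathbb S^2}+2)f_a=\big((1-s^2)f_a'\big)'+2f_a=2m+sm'\le4.
\]
As $a\downarrow1$, $f_a(1)\to\infty$, while $f_a$ stays bounded on compact subsets of $(-1,1)$. Define
\[
w(\nu)=1-\lambda\sum_{p\in Y}f_a(\nu\cdot p),\qquad \nu\in\mathbb S^n.
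\]
First fix $0<\lambda\le1/(4\#Y)$ so small that $w>0$ on $\{\dist(\cdot,Y)\ge\delta\}$ for every $a>1$. Then fix $a$ so that $w<-1$ on $Y$. On each great $2$-sphere containing the unit circle of $\R^2$, we have
\begin{equation}\label{eq:w}
(\Delta_{\mathbb S^2}+2)w\ge1.
\end{equation}
Let $y$ be the projection of $\nu$ to $L$. For small $\eps\in(0,1)$, put
\[
g=\sqrt{|y|^2+\eps^2},\qquad G=\frac{12}{\eps}\,(g+\eps w).
\]
Property (a) is immediate.

\textbf{Step 2:} \emph{Proof of \textnormal{(b)}.} Fix a point of the hypersurface, and choose an orthonormal basis $e_1,\dots,e_{n-1}$ of $L$ such that $y$ is a multiple of $e_1$ at this point. Then $e_2,\dots,e_{n-1}$ are tangent vectors there. Put $b^2=\sum_{l\ge2}|Ae_l|^2$. The functions $y_l=\nu\cdot e_l$ satisfy $\J y_l=0$, and $|\nabla g|\le|\nabla y_1|$ at our point. Hence
\[
g\,\J g=\sum_l|\nabla y_l|^2-|\nabla g|^2+\eps^2|A|^2\ge b^2,\qquad\text{so}\qquad \J g\ge\tfrac12b^2.
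\]

Since the Gauss map is harmonic, $\J(w\circ\nu)=\tr(HA^2)$, where $H=\nabla^2_{\mathbb S^n}w+w\,\mathrm{id}$. Let $\Pi$ be the orthogonal complement of $e_2,\dots,e_{n-1}$ in $\nu^\perp$. It is the tangent plane at $\nu$ to the unit sphere of $\R^2\oplus\R e_1$, so $\tr_\Pi H\ge1$ by \eqref{eq:w}.

Let $A_0$ be the trace-free part of the $\Pi\times\Pi$ block of $A$, extended by zero. Since $\tr A=0$, we have $|A-A_0|\le C(n)b$. Since $\Pi$ is two-dimensional, $A_0^2=\frac12|A_0|^2\,\mathrm{id}_\Pi$. It follows that
\[
\J(w\circ\nu)\ge\tfrac12|A|^2-C|A|b,
\]
with $C$ depending only on $n$ and $w$. For $\eps$ small we conclude that
\[
\J(g+\eps w)\ge\tfrac12b^2+\tfrac\eps2|A|^2-C\eps|A|b\ge\tfrac12(\eps-C^2\eps^2)|A|^2\ge\tfrac\eps4|A|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
Let $Y$ be the set of unit normals to the given hyperplanes; it lies in a $2$-dimensional subspace. Choose $\delta<\frac14$ so that the balls $B_\delta(p)$, $p\in Y$, are disjoint, and take $G$ from Lemma \ref{lem:G}. After a translation and a dilation, it suffices to bound the curvature near $0$ when $\overline B_1\subset U$.

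The bounded functions $u_j=G\circ\nu_j$ satisfy $|\nabla u_j|\le C|A|$. By (b), they satisfy \eqref{eq:sub} with $\kappa$ independent of $j$. The normals of $V$ lie in $Y$ almost everywhere, so (a) and varifold convergence give $\int_{M_j\cap B_1}(u_j)_+^2\to0$. For large $j$, Lemma \ref{lem:dg} yields $u_j\le2$, and hence $\dist(\nu_j,Y)<\delta$, on $M_j\cap B_{1/2}$. So $\nu_j$ varies by less than $\frac12$ on each component of $M_j\cap B_{1/2}$. Lemma \ref{lem:basic}(ii) now gives $|A|\le C(n)$ on $M_j\cap B_{1/4}$.
\end{proof}

\part{The Regularity Theorem}\label{part:reg}

In this part we prove Theorem \ref{thm:reg}. Suppose that $M\in\M(U)$ and that $\sing M\setminus\St_{n-7}(M)$ is non-empty. Define
\[
Q=\inf\{\Theta_M(z):z\in\sing M\setminus\St_{n-7}(M)\},\qquad Z=\{z\in\sing M:\Theta_M(z)\ge Q\}.
\]
Then $Z$ is relatively closed in $U$, and $M$ is thin in $U\setminus Z$.

Take points of $\sing M\setminus\St_{n-7}(M)$ whose densities tend to $Q$. They lie in $Z$, and each has a tangent cone with spine of dimension at least $n-6$. A subsequence of these cones converges to a cone $\BC$ with $\Theta_\BC(0)=Q$, whose spine again has dimension at least $n-6$. Rescaling $M$ and $Z$ about these points by sufficiently large factors, we obtain $M_k$ and $Z_k$ such that
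\[
M_k\to\BC\ \text{ in }\R^{n+1},\qquad 0\in Z_k\subset\sing M_k\cap\{\Theta_{M_k}\ge Q\},\qquad M_k\text{ is thin off }Z_k.
\]
We write $d_k=\dist(\cdot,Z_k)$, and we regard $d_k$ also as a function on $M_k$.

\section{Flatness at All Scales}\label{sec:flat}

\begin{lemma}\label{lem:flat}
Along any subsequence, let $z_k\in Z_k\cap B_1$ and $\rho_k\in(0,1]$. Put $M_k'=\eta_{z_k,\rho_k}(M_k)$ and $Z_k'=\eta_{z_k,\rho_k}(Z_k)$. Then, along a further subsequence:
\begin{enumerate}
\item[(i)] $M_k'$ converges to a flat cone whose spine $L$ has dimension at most $n-2$;
\item[(ii)] $\dist(\cdot,Z_k')\to\dist(\cdot,Z')$ locally uniformly, for a closed set $Z'$ with $0\in Z'\subset L$;
\item[(iii)] off $Z'$, $M_k'$ converges smoothly to an immersion $N$, each component of which is a covering space of $P\setminus Z'$ for some hyperplane $P\supset L$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1:} \emph{The limit is a cone.} For each $R>0$, monotonicity gives
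\[
Q\le\frac{\H^n(M_k'\cap B_R)}{\omega_nR^n}\le\frac{\H^n(M_k\cap B_R(z_k))}{\omega_nR^n}\le Q+o(1),
\]
because all mass ratios of $\BC$ are at most $Q$. So a subsequence of $M_k'$ converges to a cone $\BC'$ with $\Theta_{\BC'}(0)=Q$. Let $L$ be its spine and $\Sigma$ the blow-up set. By Arzel\`a--Ascoli we may assume that the distance functions converge. Points of $Z'$ have density at least $Q$, so (ii) holds. Since $0\in\sing M_k'$, we have $0\in\Sigma$, and Theorem \ref{thm:classical} gives $\dim L\le n-2$.

Near any point outside $Z'$, the hypersurfaces $M_k'$ are eventually thin. Proposition \ref{prop:thin} therefore shows that
\begin{equation}\label{eq:gap}
\text{no tangent cone to $\BC'$ at a point of $\Sigma\setminus Z'$ is simple.}
\end{equation}
If $\BC'$ is simple, it follows that $\Sigma\subset Z'\subset L$. Lemma \ref{lem:cone} then gives (i), and hence (iii), together with
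\begin{equation}\label{eq:zero}
\int_{M_k'\cap B_2}|A|^2\to0.
\end{equation}
It remains to prove that $\BC'$ is always simple.

\textbf{Step 2:} \emph{If $\int_{M_k'\cap B_1}|A|^2\le\eps_0$ for large $k$, then $\BC'$ is simple.} We may assume $\dim L\le n-7$. By \eqref{eq:gap} we have $\Sigma\subset L\cup\St_{n-7}(\BC')$. So the smooth limit off $\Sigma$ is a thin element of $\M(\R^{n+1})$, and its curvature satisfies $\int_{B_1}|A|^2\le\eps_0$. By Theorem \ref{thm:small}, this curvature is bounded near $0$. The curvature of a cone is homogeneous of degree $-1$, so it vanishes identically. Thus $\BC'$ is flat.

\textbf{Step 3:} \emph{The hypothesis of Step 2 always holds.} Let
\[
E_k(z,\rho)=\rho^{2-n}\int_{M_k\cap B_\rho(z)}|A|^2.
\]
This is continuous in $\rho$, since spheres meet a minimal hypersurface in sets of measure zero. The cone $\BC$ is simple, so \eqref{eq:zero} applies to the choice $z_k=0$, $\rho_k=1$. Hence $E_k(z,1)<\eps_0$ for all $z\in B_1$ once $k$ is large.

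Suppose that, for infinitely many $k$, $E_k$ exceeds $\eps_0$ somewhere on $(Z_k\cap B_1)\times(0,1]$. By continuity, we can choose $(z_k,\rho_k)$ in this set with $E_k(z_k,\rho_k)=\eps_0$. For this choice the limit cone is simple by Step 2. Then \eqref{eq:zero} gives $E_k(z_k,\rho_k)\to0$ along a subsequence, a contradiction.
\end{proof}

\section{Separation of Sheets and Conclusion}\label{sec:paths}

We call a piecewise smooth path in $M_k$ \emph{$r$-clear} if $d_k\ge r$ along it. Our aim is to replace an $r$-clear path by a $2r$-clear one, and to repeat this over all scales, somewhat in the spirit of Reifenberg's construction \cite{Rei60}. The local step is the following.

\begin{lemma}\label{lem:push}
If $k$ is sufficiently large, the following hold for all $r\in(0,\frac1{200}]$ and $x\in M_k\cap B_{3/4}$.
\begin{enumerate}
\item[(a)] If $d_k(x)\ge r$, then an $\frac r2$-clear path of length at most $6r$ joins $x$ to a point where $d_k\ge4r$.
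\item[(b)] If an $\frac r2$-clear path of length at most $13r$ joins $x$ to $x'$, and $d_k(x),d_k(x')\ge4r$, then a $2r$-clear path in $M_k\cap B_{20r}(x)$ joins $x$ to $x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that one of the statements fails along a subsequence, for radii $r_k$, points $x_k$ and, in case (b), paths $\gamma_k$. Then $d_k(x_k)<15r_k$, since otherwise the constant path, or $\gamma_k$ itself, would do. A nearest point $z_k\in Z_k$ to $x_k$ therefore lies in $B_1$. Apply Lemma \ref{lem:flat} with these points and $\rho_k=r_k$, and write $d=\dist(\cdot,Z')$.

After rescaling, $x_k$ and $\gamma_k$ lie over a fixed compact subset of $\R^{n+1}\setminus Z'$. Using the embeddings $F_k$, and passing to a subsequence, they converge to a point $x\in N$ and to a path $\gamma$ in $N$ which starts at $x$ and has length at most $13$. The component of $N$ containing $x$ is a covering space of $P\setminus Z'$. As $L$ has codimension at least two in $P$, an arbitrarily small perturbation makes $x$ and $\gamma$ disjoint from $L$.

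For $\xi\in P\setminus L$, write $\xi=\xi_1+\xi_2$ with $\xi_1\in L$ and $\xi_2\perp L$. For $t\ge0$ set $\Phi_t(\xi)=\xi+t\xi_2/|\xi_2|$. Because $Z'\subset L$,
\[
d(\Phi_t(\xi))^2=d(\xi_1)^2+(|\xi_2|+t)^2\ge d(\xi)^2+t^2.
\]
The homotopy $\Phi_t$ lifts to the part of the covering space over $P\setminus L$.

In case (a), follow $\Phi_t(x)$ for $0\le t\le5$. This path has length $5$, satisfies $d>\frac12$, and ends at a point where $d\ge5$.

In case (b), follow $\Phi_t(x)$ for $0\le t\le3$, then follow $\Phi_3\circ\gamma$, and then return along the flow line of the other endpoint of $\gamma$. This path has the same endpoints in $N$ as $\gamma$. It satisfies $d\ge3$ and stays within distance $17$ of $x$.

In both cases the required inequalities hold strictly. We transfer the path to $M_k'$ by $F_k$ and attach short arcs to reach the given endpoints. For large $k$ this produces the path that was assumed not to exist.
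\end{proof}

\begin{corollary}\label{cor:push}
Let $k$ be as in Lemma \ref{lem:push}, and let $\tau\in(0,\frac1{200}]$. If two points with $d_k\ge4\tau$ lie in the same component of $M_k\cap B_{1/2}$, then a $\tau$-clear path in $M_k\cap B_{3/4}$ joins them.
\end{corollary}

\begin{proof}
Join the points by a path in $M_k\cap B_{1/2}$. This path is compact and misses $Z_k$, so it is $2^{-m}\tau$-clear for some $m\ge1$.

Suppose that we have an $r$-clear path between the two points in $M_k\cap B_R$, where $r\le\tau$ and $R+6r\le\frac34$. Divide it at points $x_0,\dots,x_p$ into arcs of length at most $r$. By Lemma \ref{lem:push}(a), each $x_i$ is joined to a point $x_i^*$ with $d_k(x_i^*)\ge4r$, and we may take $x_0^*=x_0$ and $x_p^*=x_p$. Consecutive points $x_i^*$ are then joined by $\frac r2$-clear paths of length at most $13r$. By Lemma \ref{lem:push}(b), they are also joined by $2r$-clear paths. Concatenating these, we obtain a $2r$-clear path with the original endpoints in $M_k\cap B_{R+26r}$.

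Apply this step for $r=2^{-m}\tau,\dots,\tau/4,\tau/2$ in turn. The radius $R$ never exceeds $\frac12+26\tau$, and $\frac12+32\tau<\frac34$, so every step is allowed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Apply Lemma \ref{lem:flat} with $z_k=0$ and $\rho_k=1$. Along a subsequence, $M_k$ converges smoothly to $N$ off a set $Z'\subset L$. Since $0\in\sing M_k$, there are points $x_k\in M_k$ tending to $0$ with $|A|(x_k)\to\infty$. Let $M_k^0\in\M(B_{1/2})$ be the component of $M_k\cap B_{1/2}$ containing $x_k$. Along a further subsequence, $M_k^0$ converges in $B_{1/2}$ to a varifold $W$, and $0$ belongs to the blow-up set. In particular $W\ne0$.

Fix $\xi\in\spt\|W\|\setminus L$ and points $\xi_k\in M_k^0$ tending to $\xi$. Passing to a subsequence, we may assume that the points $F_k^{-1}(\xi_k)$ lie in a single component of $N$. This component lies over a hyperplane $P\supset L$.

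Now let $\xi'$ be any point of $\spt\|W\|\setminus L$, and take $\xi_k'\in M_k^0$ tending to $\xi'$. For some fixed $\tau\in(0,\frac1{200}]$, both $d_k(\xi_k)$ and $d_k(\xi_k')$ are eventually at least $4\tau$. By Corollary \ref{cor:push}, $\xi_k$ and $\xi_k'$ are joined by a $\tau$-clear path in $M_k\cap B_{3/4}$. These paths lie over a fixed compact subset of $\R^{n+1}\setminus Z'$, so for large $k$ they pull back under $F_k$ to paths in $N$. Thus $F_k^{-1}(\xi_k')$ lies in the same component of $N$ as $F_k^{-1}(\xi_k)$, and hence $\xi'\in P$.

We have shown that $\spt\|W\|\subset P$. By Theorem \ref{thm:classical}, the blow-up set of $(M_k^0)$ is empty, which is a contradiction. This proves Theorem \ref{thm:reg}, and with it Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{HLW24}

\bibitem[All72]{All72} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

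\bibitem[Bel25]{Bel25} C.~Bellettini, \emph{Extensions of Schoen--Simon--Yau and Schoen--Simon theorems via iteration \`a la De Giorgi}, Invent. Math. (2025); arXiv:2310.01340.

\bibitem[Bre15]{Bre15} P.~Breuning, \emph{Immersions with bounded second fundamental form}, J. Geom. Anal. \textbf{25} (2015), 1344--1386.

\bibitem[HL75]{HL75} R.~Harvey and H.~B. Lawson, \emph{Extending minimal varieties}, Invent. Math. \textbf{28} (1975), 209--226.

\bibitem[HLW24]{HLW24} H.~Hong, H.~Li and G.~Wang, \emph{On $\delta$-stable minimal hypersurfaces in $\R^{n+1}$}, arXiv:2407.03222.

\bibitem[MS73]{MS73} J.~H. Michael and L.~Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem[MX26]{MX26} P.~Minter and Z.~Xiao, \emph{An optimal regularity theory for immersed stable minimal hypersurfaces with small singular set}, arXiv:2605.05041.

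\bibitem[Rei60]{Rei60} E.~R. Reifenberg, \emph{Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type}, Acta Math. \textbf{104} (1960), 1--92.

\bibitem[SS81]{SS81} R.~Schoen and L.~Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. \textbf{34} (1981), 741--797.

\bibitem[SSY75]{SSY75} R.~Schoen, L.~Simon and S.-T. Yau, \emph{Curvature estimates for minimal hypersurfaces}, Acta Math. \textbf{134} (1975), 275--288.

\bibitem[Sim68]{Sim68} J.~Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2) \textbf{88} (1968), 62--105.

\bibitem[Sim83]{Sim83} L.~Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ., vol.~3, 1983.

\bibitem[SW07]{SW07} L.~Simon and N.~Wickramasekera, \emph{Stable branched minimal immersions with prescribed boundary}, J. Differential Geom. \textbf{75} (2007), 143--173.

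\bibitem[WZ26]{WZ26} G.~Wang and X.~Zhang, \emph{Regularity of branched stable minimal immersed hypersurfaces}, arXiv:2607.29632.

\bibitem[Whi97]{Whi97} B.~White, \emph{Stratification of minimal surfaces, mean curvature flows, and harmonic maps}, J. Reine Angew. Math. \textbf{488} (1997), 1--35.

\bibitem[Whi16]{Whi16} B.~White, \emph{Controlling area blow-up in minimal or bounded mean curvature varieties}, J. Differential Geom. \textbf{102} (2016), 501--535.

\bibitem[Wic08]{Wic08} N.~Wickramasekera, \emph{A regularity and compactness theory for immersed stable minimal hypersurfaces of multiplicity at most 2}, J. Differential Geom. \textbf{80} (2008), 79--173.

\bibitem[Wic14]{Wic14} N.~Wickramasekera, \emph{A general regularity theory for stable codimension 1 integral varifolds}, Ann. of Math. (2) \textbf{179} (2014), 843--1007.

\end{thebibliography}

\end{document}
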